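\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[ruled,vlined]{algorithm2e}
\numberwithin{equation}{section}
\newtheorem{step}{Step}
\newtheorem{lmm}{Lemma}
\newtheorem{rmrk}{Remark}
\newtheorem{prpstn}{Proposition}
\newtheorem{thrm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}

\title{Exact simulation of diffusions in discontinuous media\\ at a cost subpolynomial in the time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Subject class}: Primary 65C05, 60J60; Secondary 60H35, 65C30, 35B27.

\begin{abstract}
We consider the diffusion on $\R^d$ generated by $\rho^{-1}\dv(a\nabla)$, where the uniformly elliptic coefficients are H\"older continuous inside each unit cube and may jump across every face. No periodicity, stationarity or separation of scales is assumed. We prove that its position at time $t$ can be sampled exactly, from point values of the coefficients, with an expected number of operations $\exp(O(\sqrt{\log t\,\log\log t}))=t^{o(1)}$. A method which follows the path needs of the order of $t$ steps. The result covers skew Brownian motions with infinitely many barriers, Brownian diffusions with a discontinuous drift deriving from a bounded potential, and composites made of voxels. For measurable coefficients with any positive fractional regularity in $L^1$, we deduce a sampler with error $\varepsilon$ in total variation and cost $\varepsilon^{-o(1)}$.
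\end{abstract}

\section{Introduction}

\subsection{The context}

This paper deals with the exact simulation of a diffusion whose coefficients have a very large number of discontinuities, and with the price to be paid for that number.

The retrospective algorithms of \cite{BR,BPR} sample one-dimensional diffusions with a smooth drift without any bias. One jump of the drift is allowed in \cite{EM,PRT}. Dereudre, Mazzonetto and Roelly \cite{DMR} gave a scheme for several jumps and completed it for two. They write the transition density of a skew Brownian motion with two barriers as a contour integral of the resolvent, expand it in a series, and use the series for rejection sampling. For piecewise constant coefficients on the line, the scheme of \cite{LM} moves exactly from one interface to the next. In higher dimension, diffusions in discontinuous media have been treated by approximate schemes with a polynomial rate, such as \cite{EM2}.

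For smooth coefficients in several dimensions, an exact sampler with infinite expected cost was found in \cite{BZ}. Recently Blanchet, Jin and Liu \cite{BJL} obtained a finite expected cost for uniformly elliptic equations with $C^1_b$ coefficients. Their cost is linear in the horizon, and they prove that this is optimal in their class, which contains time-dependent and non-reversible equations.

These methods advance along the path. In a medium which changes at every unit of length, they need at least of the order of $t$ steps to reach time $t$. Homogenization gives a shortcut when the medium has a statistical structure (see \cite{Mou} for efficient algorithms), but only an approximate one. For unstructured media, the numerical homogenization of \cite{MP} solves fine-scale problems throughout the domain; a version with logarithmic dependence on the fine scale has been proposed for a quantum computer \cite{BDP}.

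We show that for reversible diffusions the path need not be followed at all, whatever the arrangement of the medium, and that no bias has to be accepted in exchange. We know of no earlier exact sampler with sublinear cost for such media, even smooth ones.

\subsection{The processes and the results: definitions and notations}

Fix $d\ge1$, $\Lambda\ge1$ and $\gamma\in(0,1]$. A \emph{medium} is a pair of Borel functions $(a,\rho)$ on $\R^d$, with $a(x)$ a symmetric matrix and
\begin{equation}\label{ell}
\Lambda^{-1}I\le a(x)\le\Lambda I,\qquad \Lambda^{-1}\le\rho(x)\le\Lambda .
\end{equation}
Let $X$ be the diffusion associated with the form $\int a\nabla f\cdot\nabla f\,dx$ on $L^2(\rho\,dx)$. Its generator is $\rho^{-1}\dv(a\nabla)$. We call the medium \emph{piecewise regular} if
\begin{equation}\label{reg}
|a(x)-a(y)|+|\rho(x)-\rho(y)|\le\Lambda|x-y|^\gamma\quad\text{whenever $x,y$ lie in the same cube } n+[0,1)^d,\ n\in\mathbb Z^d .
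\end{equation}
Here are three examples.
\begin{itemize}
\item Let $\Psi$ be bounded and Lipschitz, $\rho=e^{2\Psi}$ and $a=\frac12\rho I$. Then $dX_t=dW_t+\nabla\Psi(X_t)dt$, and the drift may jump anywhere. For $d=1$ this is any bounded measurable drift with a bounded primitive.
\item Let $d=1$ and $2a=\rho=\rho_n$ on $[n,n+1)$. Then $X$ is the multi-skew Brownian motion of \cite{Ram}, with skewness $(\rho_n-\rho_{n-1})/(\rho_n+\rho_{n-1})$ at each integer $n$.
\item Let $a$ and $\rho$ take arbitrary constant values on each unit cube. This is a composite material given by a voxel image.
\end{itemize}

An algorithm may use real arithmetic, comparisons, integer parts, elementary functions, the Gaussian distribution function, uniform random variables, and evaluations of $(a,\rho)$ at points of its choice. Each such operation counts for one, and the \emph{cost} is the expected total count. No preprocessing of the medium is allowed. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d,\Lambda,\gamma$. They may change from line to line, also in the notation
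\[
\K(t):=\exp\Big(C\sqrt{\log(t+3)\,\log\log(t+3)}\Big).
\]

\begin{thrm}\label{main}
There is an algorithm, depending only on $d,\Lambda,\gamma$, with the following property. For every piecewise regular medium, every $x\in\R^d$ and every $t>0$, it returns a random point which has exactly the law of $X_t$ given $X_0=x$, and its cost is at most $\K(t)$.
\end{thrm}

In particular the medium is evaluated at only $t^{o(1)}$ points on average. By the Markov property, a skeleton $(X_{t_1},\dots,X_{t_m})$ costs at most $\sum_i\K(t_i-t_{i-1})$. By scaling, a medium with $N$ interfaces per unit length in each direction is simulated exactly at time $1$ for a cost $N^{o(1)}$, in place of $N^2$.

The second result needs no pointwise regularity and no knowledge of the interfaces. It applies, for instance, to coefficients of bounded variation.

\begin{thrm}\label{rough}
Let $(a,\rho)$ be a medium such that, for a known $H\ge1$, all unit cubes $Q$ and all $|b|\le1$,
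\[
\int_Q\big(|a(y+b)-a(y)|+|\rho(y+b)-\rho(y)|\big)\,dy\le H|b|^\gamma .
\]
For every $x$ and $\varepsilon\in(0,1)$, one can sample at cost $\K(H/\varepsilon)$ from a law within $\varepsilon$ in total variation of the law of $X_1$ given $X_0=x$.
\end{thrm}

We use the following classical facts, valid for every medium. They are due to Nash and Aronson \cite{Nash,Aro}; see \cite{PE,Sturm} for a nonconstant $\rho$. The process is conservative, and $\mathbb P_x(X_s\in dy)=p_s(x,y)\rho(y)dy$ with $p_s$ continuous and symmetric. There is $\alpha=\alpha(d,\Lambda)\in(0,\frac12)$ such that, for all $s>0$,
\begin{align}
c\,s^{-d/2}e^{-C|x-y|^2/s}\le p_s(x,y)&\le C s^{-d/2}e^{-c|x-y|^2/s},\label{gauss}\\
|p_s(x,y)-p_s(x',y)|&\le C\big(|x-x'|/\sqrt s\big)^{\alpha}s^{-d/2}e^{-c|x-y|^2/s}\qquad\text{if }|x-x'|\le\sqrt s.\label{nash}
\end{align}

\subsection{The rejection sampling scheme}

As in \cite{DMR}, we go from the resolvent to the density by a contour integral, and then we reject. Since no formula is available for the density, we construct a \emph{bounded} unbiased estimator of it. There are about $k=\log t$ dyadic scales between the size of a cube and $\sqrt t$.

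\begin{step}\upshape
Expand the resolvent in powers of a singular integral operator. This is the Lippmann--Schwinger series of the theory of composites \cite{MS}. The term of order $n$ has size $q^n$ with $q<1$, but its direct Monte Carlo evaluation has size $(Ck)^n$. So a truncated series is cheap to estimate, while the whole series cannot be estimated in this way.
\end{step}
\begin{step}\upshape
Eliminate the scales in blocks of $L$, in the spirit of \cite{BB}. The truncation error at one scale is a linear function of the truncation error at the next finer one, up to much smaller terms. An energy estimate bounds the total mass of this linear function by a constant independent of $L$. A Bernoulli factory then evaluates it with a bounded mean number of recursive calls. The total cost is $C^{k/L}k^{CL}$, and we optimize over $L$.
\end{step}
\begin{step}\upshape
Pass from averages over cubes to point values by means of \eqref{nash}, and turn the estimator into an acceptance test by means of \eqref{gauss}.
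\end{step}

Step 2 is the main new idea. Bernoulli factories \cite{KO,Huber} and random truncation \cite{RG} are established tools of exact simulation; see \cite{LKPR,BZ,BJL}.

\subsection{Outline of the paper}

Section \ref{theory} sets up a calculus of estimators and derives Theorem \ref{main} from an estimator of the density. Section \ref{tool} constructs that estimator. Section \ref{last} proves Theorem \ref{rough}.

\section{Exact simulation from an estimator of the density}\label{theory}

\subsection{Bounded estimators}

Let $\theta$ be a complex number, or a matrix of order at most $d+2$, and let $|\cdot|$ be the Euclidean norm. An \emph{estimator of $\theta$ with bound $M$} is a procedure which stops almost surely and returns $Z$ with $\E Z=\theta$ and $|Z|\le M$. Different runs are independent.

Bounds multiply under products. A series or an integral is estimated by drawing one term with probability proportional to its bound, and the bounds then add up. For $\kappa\le1$, an estimator with bound $\kappa M$ can be run only with probability $\kappa$ and divided by $\kappa$, which gives the bound $M$. We call this \emph{thinning}.

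We use Huber's linear Bernoulli factory \cite{Huber}. Given $A>1$, $\eta\in(0,1)$ and independent coins of unknown mean $p\le(1-\eta)/A$, it returns a coin of mean $Ap$. It uses on average at most $9.5A/\eta$ coins, and $O(1)$ operations per coin.

\begin{lmm}\label{shrink}
Let $Z$ be an estimator of $\theta$ with bound $M$, and let $0<\varepsilon\le M$ be known. In each of the following cases there is an estimator of $\theta$ with bound $C_0\varepsilon$, where $C_0=C_0(d)$.
\begin{itemize}
\item[(i)] $\E|Z|\le\varepsilon$. It uses on average at most $C_0M/\varepsilon$ runs.
\item[(ii)] $|\theta|\le\varepsilon$. It uses on average at most $C_0(M/\varepsilon)^3$ runs.
\item[(iii)] A run has a first stage producing $W\in[0,M]$ with $\E W\le\varepsilon$, and a second stage producing $Z$ with $|Z|\le W$. It uses on average at most $C_0M/\varepsilon$ first stages and at most $C_0$ second stages.
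\end{itemize}
\end{lmm}
\begin{proof}
(i) Treat separately the positive and negative parts of each real coordinate, so that $Z\in[0,M]$. We may assume $M>2\varepsilon$. One run gives a coin of mean $\theta/M$. The factory with $A=M/2\varepsilon$ and $\eta=\frac12$ gives a coin of mean $\theta/2\varepsilon$, which we multiply by $2\varepsilon$.

(ii) The average of $\lceil(M/\varepsilon)^2\rceil$ runs has mean modulus at most $2\varepsilon$. Apply (i).

(iii) Perform the second stage only with probability $W/M$ and then return $MZ/W$; otherwise return $0$. This estimator has bound $M$ and mean modulus at most $\varepsilon$. It reaches the second stage with probability at most $\varepsilon/M$. Apply (i) and Wald's identity.
\end{proof}

For $r>0$ define the probability density
\[
w_r(x):=c_d\,r^{-d}(1+|x|/r)^{-d-1/2}.
\]
It is sampled at cost $C$, since $|x|/r$ is a ratio of two Gamma variables. For $r'\le r$ we have $w_{r'}\le(r/r')^dw_r$ and
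\begin{equation}\label{prod}
w_r(x-z)\,w_{r'}(z-y)\le C\,w_r(x-y)\,\big[w_r(x-z)+w_{r'}(z-y)\big].
\end{equation}
Indeed, $w_r(x-z)\le Cw_r(x-y)$ if $|x-y|\le2r$ or $|x-z|\ge|x-y|/2$. Otherwise $|z-y|\ge|x-y|/2\ge r$, and then $w_{r'}(z-y)\le Cw_r(x-y)$.

We identify integral operators with their kernels with respect to Lebesgue measure. A kernel $T$ has an estimator of \emph{type} $(M,r)$ if each $T(x,y)$ has an estimator with bound $Mw_r(x-y)$. Its cost is the supremum over $x,y$. Drawing $z$ from the normalized bracket in \eqref{prod} gives the \emph{product rule}: one run of type $(M,r)$ for $S$ and one of type $(M',r')$ for $T$ yield an estimator of $ST$ of type $(CMM',\max(r,r'))$.

Our estimators will be recursive, with unbounded depth. The next lemma justifies them.

\begin{lmm}\label{rec}
Let $(\theta_i)$ be a family with $|\theta_i|\le M_i$, and let $\omega(i)\ge1$. Suppose that each index $i$ has a routine which may send requests for indices $i'$. Suppose that, whenever the requests are answered by estimators of $\theta_{i'}$ with bound $M_{i'}$:
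\begin{itemize}
\item the routine is an estimator of $\theta_i$ with bound $M_i$;
\item its cost, not counting the answers, is at most $K$;
\item the expected sum of $\omega(i')$ over its requests is at most $\omega(i)/2$.
\end{itemize}
Then answering all requests by the routines themselves gives an estimator of $\theta_i$ with bound $M_i$ and cost at most $2K\omega(i)$.
\end{lmm}
\begin{proof}
Consider the ideal procedure in which requests at depth $n$ are answered by the constants $\theta_{i'}$. By induction from depth $n$ upwards, all its routines are estimators with the stated bounds. So it makes on average at most $2^{-m}\omega(i)$ requests at depth $m\le n$, and its cost is at most $2K\omega(i)$. It coincides with the true procedure unless depth $n$ is reached, which has probability at most $2^{-n}\omega(i)$. Let $n\to\infty$, using bounded convergence for the mean and Fatou's lemma for the cost.
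\end{proof}

\subsection{Rejection sampling on a tree of time intervals}

The following statement is proved in Section \ref{tool}.

\begin{prpstn}\label{density}
For a piecewise regular medium and $0<s\le t$, the kernel $p_s$ has an estimator of type $(C,\sqrt s)$ and cost at most $\K(t)$.
\end{prpstn}

This estimator is signed. It gives an acceptance test only where the density is bounded below, that is for $|x-y|\le R\sqrt s$. We deal with larger displacements by halving the time interval. A related midpoint recursion appears in \cite{BJL}.

For an interval $I$, let $x_I$ be the increment of a path over $I$ and $y_I=|x_I|/\sqrt{|I|}$. Call $I$ \emph{fast} if $y_I>R$, and \emph{slow} otherwise. A \emph{tree} is obtained from $[0,t]$ by finitely many halvings. If it has $n$ internal nodes, it has $n+1$ leaves.

\begin{lmm}\label{tree}
If the $n$ internal nodes of a tree are all fast, then $\sum_{J\text{ leaf}}y_J^2\ge nR^2/12$.
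\end{lmm}
\begin{proof}
Let $n\ge1$. For an internal node $I$ we have $R<y_I\le\sum_{J\subset I}(|J|/|I|)^{1/2}y_J$. Summing over $I$ gives $nR\le(1+\sqrt2)\sum_Jy_J\le(1+\sqrt2)(2n\sum_Jy_J^2)^{1/2}$.
\end{proof}

By \eqref{gauss}, there are constants $c_1,C_1,C_2$ such that
\[
p_s(x,y)\rho(y)\le\tfrac12C_1e^{-c_1|x-y|^2/s}\varphi_s(y-x),
\]
where $\varphi_s$ is the density of $\mathcal N(0,C_2sI)$. Fix $R$ with $C_1e^{-c_1R^2/12}\le3/16$. For a leaf $J$ over which the path goes from $z$ to $z'$, put
\[
\theta_J:=\frac{p_{|J|}(z,z')\rho(z')}{C_1e^{-c_1y_J^2}\varphi_{|J|}(x_J)}\le\frac12 .
\]

\begin{algorithm}[H]
\caption{Exact sampling of $X_t$ given $X_0=x$}
\Repeat{\emph{a proposal is not rejected}}{
grow a tree from $[0,t]$, halving each node independently with probability $1/4$\;
let $n$ be its number of internal nodes\;
draw independent increments $x_J\sim\varphi_{|J|}$ on its leaves, and start the path at $x$\;
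reject unless all internal nodes are fast and all leaves are slow\;
reject with probability $1-(16C_1/3)^n\exp(-c_1\sum_Jy_J^2)$\;
for each leaf $J$, flip a coin of mean $\theta_J$, and reject if one of them fails\;
}
\Return $x+\sum_Jx_J$
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{main}]
The rejection probability above lies in $[0,1]$ by Lemma \ref{tree}.

For a slow leaf, \eqref{gauss} gives $\theta_J\ge c$. Proposition \ref{density} gives a real estimator of $\theta_J$ with a constant bound $M>1$, hence a coin of mean $\frac12(1-\theta_J/M)$. Double it with the factory, take the complement, and multiply by $M$ with the factory. This produces a coin of mean $\theta_J$ at cost $\K(t)$. The proposed tree is a subcritical Galton--Watson tree, so one trial costs at most $\K(t)$.

Now apply to the true path the rule which halves every fast interval, starting from $[0,t]$. There are at most $4^n$ trees with $n$ internal nodes. For each of them, Lemma \ref{tree} bounds the probability that all internal nodes are fast by $(C_1/2)^{n+1}e^{-c_1nR^2/12}\le C_1(3/32)^n$. So the rule stops almost surely. The resulting tree and its leaf increments have the joint density
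\[
\one_{\{\text{internal nodes fast, leaves slow}\}}\prod_Jp_{|J|}(z,z')\rho(z').
\]
A given tree is proposed with probability $\frac34(\frac3{16})^n$. The density of the accepted proposals is therefore $3/(4C_1)$ times the one just displayed. Hence each trial succeeds with probability $3/(4C_1)$, and the output has the law of $X_t$.
\end{proof}

\section{Main tool: a uniformly bounded estimator of the transition density}\label{tool}

\subsection{The resolvent, scale by scale}\label{scales}

For $j\in\mathbb Z$, let $\D_j$ be the grid of dyadic cubes of side $2^{-j}$. Let $P_j$ be the operator of averaging over these cubes, and $P_j^\perp=I-P_j$. The kernel of $P_j$ is explicit and bounded by $Cw_{2^{-j}}$.

We work in $L^2(\R^d;\mathbb C^{d+2})$, with components labelled $0,1,\dots,d,*$, and we write $\|\cdot\|$ for operator norms. Set
\[
Df:=(f,\nabla f,0),\qquad \Gamma:=D(1-\nabla^2)^{-1}D^* .
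\]
Then $\Gamma$ is the orthogonal projection onto the range of $D$, and it commutes with translations. The component $*$ will serve to read off the resolvent. In Sections \ref{scales} and \ref{onestep} we prove the following proposition, and constants depend only on $d$ and $q$.

\begin{prpstn}\label{core}
Let $q<1$ and $k\in\mathbb N$. Let $B$ be a field of complex matrices which is constant on each cube of $\D_k$, can be evaluated at bounded cost, and satisfies $\|B(x)\|\le q$ and $\|B(x)^{-1}\|\le8$. Then $P_0B(I-\Gamma B)^{-1}P_0$ has an estimator of type $(C,1)$ and cost at most $\K(2^k)$.
\end{prpstn}

Throughout, $L$ is a large integer. For $Q,Q'\in\D_j$ with centres $c_Q,c_{Q'}$, put
\[
\langle Q,Q'\rangle:=1+2^j|c_Q-c_{Q'}|,\qquad \|T\|_j:=\sup_{Q,Q'\in\D_j}\langle Q,Q'\rangle^{d+1}\|\one_QT\one_{Q'}\| .
\]
Part (iii) of the next lemma is a form of Jaffard's theorem \cite{Jaf}, proved by repeated squaring as in \cite{Sun}.

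\begin{lmm}\label{local}
\begin{itemize}
\item[(i)] $\|T\|\le C\|T\|_j$, $\ \|ST\|_j\le C\|S\|_j\|T\|_j$, and $\|T\|_j\le C\|T\|_{j'}$ for all $j'\ge j$.
\item[(ii)] If $T=P_{j+L}TP_{j+L}$ and $\|T\|_j\le C$, then $|T(x,y)|\le C2^{Ld}\|T\|^{1/(2d+2)}w_{2^{-j}}(x-y)$.
\item[(iii)] If $\|T\|_j\le C$ and $\|T\|\le q$, then $\|T^n\|_j\le C(\frac{1+q}2)^n$.
\end{itemize}
\end{lmm}
\begin{proof}
(i) The first two bounds follow from Schur's test and the summability of $\langle Q,Q'\rangle^{-d-1}$. For the third, use $\|T\|$ if $Q$ and $Q'$ touch. Otherwise Schur's test on their subcubes gives the factor $2^{(j'-j)d}(c2^{j'-j}\langle Q,Q'\rangle)^{-d-1}$.

(ii) Each block has norm at most $\min(\|T\|,C\langle Q,Q'\rangle^{-d-1})\le C\|T\|^{1/(2d+2)}\langle Q,Q'\rangle^{-d-1/2}$. The kernel is at most $C2^{(j+L)d}$ times this norm.

(iii) Let $\vartheta=1/(d+1)$. In $\one_QS^2\one_{Q'}=\sum_{Q''}\one_QS\one_{Q''}S\one_{Q'}$, one of $\langle Q,Q''\rangle$ and $\langle Q'',Q'\rangle$ is at least $\frac12\langle Q,Q'\rangle$. Hence
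\[
\|S^2\|_j\le C\|S\|_j\sum_{n\in\mathbb Z^d}\min\big(\|S\|,\|S\|_j(1+|n|)^{-d-1}\big)\le C\|S\|^{\vartheta}\|S\|_j^{2-\vartheta}.
\]
By induction $\|T^{2^i}\|_j\le q^{2^i}\exp(C(2-\vartheta)^i)$. Writing $n$ in base two gives $\|T^n\|_j\le q^n\exp(Cn^{\log_2(2-\vartheta)})$, and the last exponent is smaller than $1$.
\end{proof}

We remove from $\Gamma$ the scales coarser than $2^{-j}$ by setting
\[
\Gamma_0:=\Gamma,\qquad\Gamma_j:=\Gamma-P_j\Gamma P_j\quad(j\ge1),\qquad\Delta_j:=\Gamma_j-\Gamma_{j+1}=P_{j+1}\Delta_jP_{j+1}.
\]
We shall use the elementary inequalities
\begin{equation}\label{transl}
\|P_i^\perp f\|_2\le C\sup_{|b|\le\sqrt d2^{-i}}\|f(\cdot+b)-f\|_2,\qquad \|(P_if)(\cdot+b)-P_if\|_2\le C\min(1,2^i|b|)^{1/2}\|f\|_2 .
\end{equation}

\begin{lmm}\label{gamma}
For $i,j,n\ge0$ we have $\|\Gamma_j\|\le1$, $\|\Gamma_j\|_j\le C$ and $\|P_{i+n}^\perp\Gamma P_i\|\le C2^{-n/2}$. Moreover $\Delta_j$ has an estimator of type $(C,2^{-j})$ and cost $C$.
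\end{lmm}
\begin{proof}
The first bound holds because $\Gamma$ and $P_j\Gamma P_j$ both lie between $0$ and $I$. The third follows from \eqref{transl}, since $\Gamma$ commutes with translations.

Write $\Gamma=\int_0^\infty H_s\,ds$ with $H_s=e^{-s}De^{s\nabla^2}D^*$. The nonzero entries of $H_s$ are convolutions with $\pm e^{-s}\partial g_s$, where $g_s$ is the heat kernel of $\nabla^2$ and $\partial$ is a derivative of order at most two. Thus
\begin{equation}\label{Hs}
|H_s(x)|+|\nabla H_s(x)|\le Cs^{-(d+3)/2}e^{-|x|^2/8s}.
\end{equation}
So off the diagonal the kernel of $\Gamma$ and its gradient are at most $C|x-y|^{-d-1}$. Between cubes of $\D_j$ which do not touch, the kernel of $\Gamma_j$ is then at most $C2^{-j}|x-y|^{-d-1}$. This proves the second bound.

Let $h=2^{-j}$, and let $N_s$ be the kernel of $P_{j+1}H_sP_{j+1}-P_jH_sP_j$, without the second term if $j=0$. Then $\Delta_j=\int_0^\infty N_s\,ds$. The averages of $\partial g_s$ over pairs of cubes factorize over the coordinates, so $N_s(x,y)$ is explicit in terms of the Gaussian density and distribution function.

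For $s\ge h^2$, \eqref{Hs} gives $|N_s(x,y)|\le Chs^{-(d+3)/2}e^{-c|x-y|^2/s}$. For $s\le h^2$, the averaging is a convolution with a product of tent functions, which is supported in a ball of radius $Ch$ and has gradient at most $Ch^{-d-1}$. Moving one derivative onto it gives $|N_s(x,y)|\le Ch^{-d-1}s^{-1/2}e^{-c|x-y|^2/h^2}$. In both cases
\[
|N_s(x,y)|\le Ch^{-2}\min\big((s/h^2)^{-1/2},(s/h^2)^{-5/4}\big)\,w_h(x-y).
\]
It remains to draw $s$ proportionally to this integrable bound.
\end{proof}

The effect of the scales finer than $2^{-j}$ is recorded by the operator $T_j$ below. Given an integer $\ell\ge1$, we approximate it by a series $\bar T_j$, truncated both in order and in depth:
\[
T_j:=B(I-\Gamma_jB)^{-1}=(B^{-1}-\Gamma_j)^{-1},\qquad \bar T_j:=\sum_{n=0}^{\ell}B(P_m\Gamma_jP_mB)^n .
\]
Here $m=J+\ell^2$ and $J=\max(k,j+L)$.

\begin{lmm}\label{trunc}
Uniformly in $j,k,L,\ell$:
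\begin{itemize}
\item[(i)] $\|T_j\|_j+\|\bar T_j\|_j\le C$;
\item[(ii)] $\|(T_j-\bar T_j)P_J\|\le Ce^{-c\ell}$;
\item[(iii)] if $j\ge k$, then $\|P_{j+n}^\perp\bar T_jP_j\|\le Ce^{-c\sqrt n}$;
\item[(iv)] if $j\ge1$ and $e$ is a constant vector, then $T_jB^{-1}e=\bar T_jB^{-1}e=e$.
\end{itemize}
\end{lmm}
\begin{proof}
Let $S=\Gamma_jB$ and $\bar S=P_m\Gamma_jP_mB$. Both have norm at most $q$ and $\|\cdot\|_j$-norm at most $C$. So Lemma \ref{local}(iii) gives (i).

For $i\ge\max(j,k)$, the operator $B$ commutes with $P_i$. Hence $\bar S=P_mSP_m$, and Lemma \ref{gamma} gives $\|P_{i+n}^\perp SP_i\|\le C2^{-n/2}$. Inserting $I=P_{i+(b-1)n}+P_{i+(b-1)n}^\perp$ after the first factor $S$, we obtain by induction on $b$
\begin{equation}\label{tri}
\|P_{i+bn}^\perp S^bP_i\|\le Cb\,2^{-n/2},
\end{equation}
and the same for $\bar S$. To prove (iii), apply this to the terms of order $b\le\sqrt n$, and bound the others by $q^b$.

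For (ii), note that
\[
S^b-\bar S^b=P_m^\perp S^b+P_mSP_m^\perp S^{b-1}+\bar S(S^{b-1}-\bar S^{b-1}).
\]
With \eqref{tri} for $i=J$ and $n=\ell$, this gives $\|(S^b-\bar S^b)P_J\|\le C\ell^22^{-\ell/2}$ for $b\le\ell$. The terms of order $b>\ell$ contribute at most $Cq^\ell$.

In (iv), operators with finite $\|\cdot\|_j$-norm act on bounded functions through absolutely convergent sums of blocks. By translation invariance $\Gamma e$ is constant, so $\Gamma_je=0$. Therefore $SB^{-1}e=\bar SB^{-1}e=0$, and only the terms of order zero remain.
\end{proof}

Let $\delta=e^{-C_3L}$, where the constant $C_3$ will be fixed below, and set
\[
\bar Y_j:=P_{j+L}\bar T_jP_{j+L},\qquad \zeta_j:=P_{j+L}(T_j-\bar T_j)P_{j+L},\qquad\xi_j:=P_j\zeta_jP_j .
\]
By Lemmas \ref{local}(ii) and \ref{trunc}, we can choose $\ell=\lceil C_4L\rceil$, with $C_4$ depending on $C_3$, so that for all $j$
\begin{equation}\label{small}
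|\zeta_j(x,y)|\le\delta^2w_{2^{-j}}(x-y),\qquad|\xi_j(x,y)|\le C\delta^2w_{2^{-j}}(x-y).
\end{equation}
We call a procedure \emph{cheap} if its cost is at most $(k+L)^{CL}$. Constants in costs may depend on $C_3$. Constants in the bounds of estimators will not.

\begin{lmm}\label{cheap}
$\bar Y_j$ has a cheap estimator of type $(C^L,2^{-j})$.
\end{lmm}
\begin{proof}
We have $P_m\Gamma_jP_m=\sum_{i=j}^{m-1}\Delta_i$ and $m-j\le k+L+\ell^2$. So $\bar Y_j$ is a sum of at most $(k+L)^{CL}$ products $P_{j+L}B\Delta_{i_1}B\cdots\Delta_{i_n}BP_{j+L}$ with $n\le\ell$. Draw one of them and use Lemma \ref{gamma} and the product rule. This gives an estimator of type $((k+L)^{CL},2^{-j})$ and cost $C\ell$. By Lemmas \ref{local}(ii) and \ref{trunc}(i), the kernel itself is at most $C2^{Ld}w_{2^{-j}}$. Apply Lemma \ref{shrink}(ii).
\end{proof}

\subsection{Towards an estimator of the truncation error}\label{onestep}

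It remains to estimate $\xi_0$. We express $\xi_j$ through $\xi_{j+L}$. Fix $j\ge0$ and abbreviate
\begin{gather*}
h=2^{-j},\quad h'=2^{-j-L},\quad P=P_j,\quad P'=P_{j+L},\quad\Delta=\Gamma_j-\Gamma_{j+L}=P'\Delta P',\\
Y=P'T_jP',\quad Y'=P'T_{j+L}P',\quad\bar Y=\bar Y_j,\quad\bar Y'=P'\bar Y_{j+L}P'.
\end{gather*}
Then $\zeta:=\zeta_j=Y-\bar Y$ and $\xi:=\xi_{j+L}=Y'-\bar Y'$. Define
\[
U:=P'+\bar Y\Delta,\qquad V:=P'+\Delta\bar Y,\qquad E:=\bar Y'V-\bar Y,\qquad F:=\xi V+E .
\]
The operators $\Delta,Y',U,V$ have $\|\cdot\|_j$-norm at most $C$, \emph{independently of $L$}, by Lemmas \ref{local}(i), \ref{gamma} and \ref{trunc}(i). The kernels $\Delta,U,V,E$ have cheap estimators of type $(C^L,h)$.

Since $T_j^{-1}=T_{j+L}^{-1}-\Delta$, we have $Y=Y'+Y'\Delta Y=Y'+Y\Delta Y'$. These two identities give respectively
\[
(P'-Y'\Delta)\zeta=Y'V-\bar Y=F,\qquad (P'+Y\Delta)(P'-Y'\Delta)=P'.
\]
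Hence $\zeta=(P'+Y\Delta)F=UF+\zeta\Delta F$. By the first identity and \eqref{small}, $\|\Delta F\|\le C\delta^2<1$ for large $L$, and
\begin{equation}\label{Esmall}
|E(x,y)|\le|F(x,y)|+|(\xi V)(x,y)|\le C^L\delta^2w_h(x-y).
\end{equation}
Iterating the equation for $\zeta$, we reach the identity on which the algorithm rests:
\begin{equation}\label{newton}
\xi_j=PU\xi VP+\Big[PUEP+\sum_{n\ge1}PUF(\Delta F)^nP\Big].
\end{equation}

The bracket is of order $C^L\delta^2$, so the first term is the important one. Fix $x,y$ and put $u(x')=(PU)(x,x')$, $v(y')=(VP)(y',y)$ and
\[
\tilde v(x',y'):=\begin{cases}v(y')&\text{if }j<k,\\ v(y')-B(y')^{-1}B(x')v(x')&\text{if }j\ge k.\end{cases}
\]
Below, $\varepsilon_L$ denotes explicit quantities which depend only on $d,q,L$ and tend to $0$ as $L\to\infty$.

\begin{lmm}[Mass of the linear term]\label{mass}
We have $(PU\xi VP)(x,y)=\iint u(x')\xi(x',y')\tilde v(x',y')\,dx'dy'$, and
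\[
\iint|u(x')|\,w_{h'}(x'-y')\,|\tilde v(x',y')|\,dx'dy'\le\kappa\,w_h(x-y),
\]
where $\kappa=C$ if $j<k$ and $\kappa=\varepsilon_L$ if $j\ge k$.
\end{lmm}
\begin{proof}
If $j\ge k$, then $B^{-1}$ is constant on the cubes of $\D_{j+L}$. Lemma \ref{trunc}(iv) then gives $\int\xi(x',y')B(y')^{-1}dy'=0$. This proves the identity.

Let $Q_x,Q_y\in\D_j$ contain $x,y$. Since $\|U\|_j+\|V\|_j\le C$, we have for $Q\in\D_j$
\[
\|u\|_{L^2(Q)}\le Ch^{-d/2}\langle Q_x,Q\rangle^{-d-1},\qquad\|v\|_{L^2(Q)}\le Ch^{-d/2}\langle Q,Q_y\rangle^{-d-1}.
\]
Put $G(x')=\int w_{h'}(x'-y')|\tilde v(x',y')|dy'$, so that $G\le C(w_{h'}*|v|+|v|)$. Convolution with $w_{h'}$ has norm at most $1$. Its blocks between cubes of $\D_j$ which do not touch have norm at most $C2^{-L/2}\langle Q,Q'\rangle^{-d-1/2}$. Therefore
\begin{equation}\label{Gloc}
\|G\|_{L^2(Q)}\le Ch^{-d/2}\big(\langle Q,Q_y\rangle^{-d-1}+2^{-L/2}\langle Q,Q_y\rangle^{-d-1/2}\big).
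\end{equation}
The Cauchy--Schwarz inequality in each cube gives $\int|u|G\le Cw_h(x-y)$.

Now let $j\ge k$ and $g=Bv$, so that $|\tilde v(x',y')|\le8|g(y')-g(x')|$. Take $i=j+\lfloor L/2\rfloor$ and $i'=j+\lfloor L/4\rfloor$. We have $P_i^\perp BVP=BP'P_i^\perp\Gamma P'\bar T_jP$. By Lemmas \ref{gamma} and \ref{trunc}(iii), its norm is at most
\[
C\|P_i^\perp\Gamma P_{i'}\|+C\|P_{i'}^\perp\bar T_jP\|\le\varepsilon_L .
\]
Hence $\|P_i^\perp g\|_2\le\varepsilon_Lh^{-d/2}$. Minkowski's inequality and \eqref{transl} give
\[
\|G\|_2\le8\int w_{h'}(b)\|g(\cdot+b)-g\|_2\,db\le Ch^{-d/2}\Big(\varepsilon_L+\int w_{h'}(b)(2^i|b|)^{1/4}db\Big)\le\varepsilon_Lh^{-d/2}.
\]
Interpolating with \eqref{Gloc} yields $\|G\|_{L^2(Q)}\le\varepsilon_Lh^{-d/2}\langle Q,Q_y\rangle^{-d-1/2}$. We conclude by Cauchy--Schwarz as before.
\end{proof}

\begin{lmm}\label{stepl}
There are constants $C_3,C_*\ge1$ and $L_0$ such that the following holds for $L\ge L_0$. Given an estimator of $\xi_{j+L}$ of type $(\delta,h')$, one can build an estimator of $\xi_j$ of type $(\delta,h)$. Apart from its requests to the given estimator, it is cheap. The mean number of requests is at most $C_*$ if $j<k$, and at most $\frac12$ if $j\ge k$.
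\end{lmm}
\begin{proof}
\emph{The bracket in \eqref{newton}.} By \eqref{Esmall} and Lemma \ref{shrink}(ii), $E$ has a cheap estimator of type $(C^L\delta^2,h)$. So $F$ has an estimator of type $(C^L\delta,h)$ using one request, and the $n$-th term of the series has one of type $((C^L\delta)^{n+1},h)$ using $n+1$ requests. Draw $n$ with probability $2^{-n}$. If $C_3$ is large enough, this gives an estimator of the bracket of type $(2^{-L}\delta,h)$, with three requests on average.

\emph{The linear term.} Draw $(x',y')$ from the probability density
\[
\pi(x',y')=\tfrac14\big[w_h(x-x')+w_h(x'-y)\big]\big[w_{h'}(x'-y')+w_h(y'-y)\big].
\]
Put $m_1=w_h(x-x')$ and $m_2=w_h(y'-y)+w_h(x'-y)$. Two applications of \eqref{prod} give
\[
m_1\,w_{h'}(x'-y')\,m_2\le Cw_h(x-y)\,\pi(x',y').
\]
The quantities $u(x')$ and $\tilde v(x',y')$ have cheap estimators with bounds $C^Lm_1$ and $C^Lm_2$. Let $\hat u$ and $\hat v$ be averages of $n_1$ runs of each. This is the first stage, and it determines
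\[
W:=\delta\,|\hat u|\,w_{h'}(x'-y')\,|\hat v|/\pi(x',y')\le C^L\delta\,w_h(x-y).
\]
Given $(x',y')$, we have $\E|\hat u|\le|u|+C^Ln_1^{-1/2}m_1$, and similarly for $\hat v$. By Lemma \ref{mass}, a choice $n_1=e^{O(L)}$ ensures that $\E W\le(\kappa+2^{-L})\delta\,w_h(x-y)$.

The second stage requests an estimate $\hat\xi$ of $\xi(x',y')$ and returns $Z=\hat u\,\hat\xi\,\hat v/\pi(x',y')$. Then $|Z|\le W$ and $\E Z=(PU\xi VP)(x,y)$. Lemma \ref{shrink}(iii) gives an estimator of type $(C_0(\kappa+2^{-L})\delta,h)$, with at most $C_0$ requests on average.

\emph{Conclusion.} Adding the two parts, we estimate $\xi_j$ with at most $C_0+3$ requests on average. The type is $(C\delta,h)$ if $j<k$, and $(\varepsilon_L\delta,h)$ if $j\ge k$.

If $j<k$, \eqref{small} gives $|\xi_j(x,y)|\le\delta w_h(x-y)/C_0$ for large $L$. Lemma \ref{shrink}(ii) restores the type $(\delta,h)$, and multiplies the number of requests by a constant independent of $L$. If $j\ge k$, thinning gives the type $(\delta,h)$ with $(C_0+3)\varepsilon_L\le\frac12$ requests on average.
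\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Apply Lemma \ref{rec} to the family $\xi_j(x,y)$, $j\in L\mathbb N$, with the routines of Lemma \ref{stepl} and the weights $\omega=(2C_*)^{\lceil(k-j)_+/L\rceil}$. This gives an estimator of $\xi_0$ of type $(\delta,1)$ and cost at most
\[
2\,(k+L)^{CL}\,(2C_*)^{1+k/L}.
\]
For $L=L_0+\lceil\sqrt{k/\log(k+2)}\rceil$ this is at most $\K(2^k)$. Finally $P_0T_0P_0=\xi_0+P_0\bar Y_0P_0$. The last kernel is at most $Cw_1$ by Lemma \ref{trunc}(i). By Lemmas \ref{cheap} and \ref{shrink}(ii), it has a cheap estimator of type $(C,1)$.
\end{proof}

\subsection{From the resolvent to averages of the density}

Let $G_\lambda=(\lambda\rho-\dv a\nabla)^{-1}$. Let $\mathcal C$ be the contour formed by the arc $\{|z|=1,\ |\arg z|\le3\pi/4\}$ and the rays $\{|z|\ge1,\ \arg z=\pm3\pi/4\}$, oriented upwards. The spectral theorem in $L^2(\rho\,dx)$ gives the operator identity
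\begin{equation}\label{contour}
p_s=\frac1{2\pi i\,s}\int_{\mathcal C}e^{z}\,G_{z/s}\,dz .
\end{equation}
Fix an integer $\nu\ge1$. Let $j(s)$ be the smallest integer $j$ with $2^{-j}\le2^{-\nu}\sqrt s$, and put $\bar p_s:=P_{j(s)}\,p_s\,P_{j(s)}$.

\begin{lmm}\label{avg}
For a piecewise regular medium and $0<s\le t$, the kernel $\bar p_s$ has an estimator of type $(C,\sqrt s)$ and cost at most $\K(t)$. Here the constants also depend on $\nu$.
\end{lmm}
\begin{proof}
Let $z\in\mathcal C$, $\lambda=z/s$ and $j=j(s/|z|)\ge j(s)$. It is enough to give an estimator of $P_jG_\lambda P_j$ of type $(C/|\lambda|,2^{-j})$ and cost $\K(t)$. Indeed, we then multiply on both sides by $P_{j(s)}$ and integrate in \eqref{contour}, since $\int_{\mathcal C}|e^z|\,|dz|/|z|<\infty$.

Dilate space by $2^j$, and put $k=\max(0,-j)$, so that $2^k\le\max(1,\sqrt t)$. We are reduced to estimating $P_0G_\lambda P_0$ for $4^{-\nu-1}<|\lambda|\le4^{-\nu}$. By \eqref{reg}, the dilated medium oscillates by at most $C2^{-\gamma(i-k)}$ on each cube of $\D_i$, $i\ge k$.

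Set $c_\lambda=(4\Lambda)^{-1}e^{-\frac i2\arg\lambda}$ and $B_0=I-c_\lambda\operatorname{diag}(\lambda\rho,a)$. This matrix is normal. Its eigenvalues have the form $1-re^{\pm\frac i2\arg\lambda}$ with $c\le r\le\frac14$, so their moduli lie in $[\frac34,q_0]$ for a constant $q_0<1$. With $\eta=(1-q_0)/2$ and $e_0$ the first basis vector, let
\[
B:=\begin{pmatrix}B_0&\eta e_0\\ \eta e_0^{\mathsf T}&1/2\end{pmatrix},\qquad\text{so that}\qquad\|B\|\le q_1:=q_0+\eta<1,\quad\|B^{-1}\|\le4 .
\]
We have $D^*(I-B)D=c_\lambda G_\lambda^{-1}$, and $\Gamma$ is the projection onto the range of $D$. It follows that
\begin{equation}\label{LS}
\Gamma(I-B\Gamma)^{-1}=c_\lambda^{-1}DG_\lambda D^* .
\end{equation}
Since $B(I-\Gamma B)^{-1}=B+B\Gamma(I-B\Gamma)^{-1}B$, the $(*,*)$ entry of this operator is $\frac12+\eta^2c_\lambda^{-1}G_\lambda$. So it suffices to estimate $f(B):=(P_0B(I-\Gamma B)^{-1}P_0)(x,y)$ with bound $Cw_1(x-y)$.

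Let $B_{[i]}$ be the field which equals, on each cube of $\D_i$, the value of $B$ at its centre. Then $f(B_{[i]})\to f(B)$, because $B_{[i]}\to B$ uniformly. For $i>k$ and $|\tau|\le R_i:=c2^{\gamma(i-k)}$, the field $B_{i,\tau}=B_{[i-1]}+\tau(B_{[i]}-B_{[i-1]})$ satisfies the hypotheses of Proposition \ref{core} at level $i$, with $q=(1+q_1)/2$. The function $\tau\mapsto f(B_{i,\tau})$ is holomorphic. When $R_i\ge2$, Cauchy's formula gives
\[
f(B_{[i]})-f(B_{[i-1]})=\E\big[f(B_{i,\tau})/(\tau-1)\big],\qquad\tau\text{ uniform on }\{|\tau|=R_i\}.
\]
This difference therefore has an estimator with bound $C2^{-\gamma(i-k)}w_1(x-y)$ and cost $\K(2^i)$. Start the telescoping series at a level $k+O(1)$, and draw $i$ with probability proportional to $2^{-\gamma(i-k)}$. The cost is at most $C\sum_{i\ge k}2^{-\gamma(i-k)}\K(2^i)\le\K(t)$, after enlarging the constant in $\K$.
\end{proof}

\subsection{From averages to point values}

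\begin{proof}[Proof of Proposition \ref{density}]
Write $w^s=w_{\sqrt s}$ and $\beta=\alpha/2$. We choose large constants $M$, $A$, $\nu$, in this order. In bounds, $C$ is independent of all three.

We apply Lemma \ref{rec} to the increments
\[
\theta_i=p_s(x,y)-p_s(x',y),\qquad i=(s,r,x,x',y),\quad 0<s\le t,\quad r>0,\quad|x-x'|\le r .
\]
Put $\kappa=\min(1,r/\sqrt s)$ and $\Sigma=w^s(x-y)+w^s(x'-y)$. By \eqref{gauss} and \eqref{nash}, $|\theta_i|\le C\kappa^\alpha\Sigma$. We take
\[
M_i=M\kappa^\beta\Sigma,\qquad\omega(i)=\kappa^{-\beta/2}.
\]

\emph{The remainder.} Let $\mathcal R_s=p_s-\bar p_s$. Let $x'',y''$ be uniform in the cubes of $\D_{j(s)}$ containing $x,y$. By symmetry of $p_s$,
\[
\mathcal R_s(x,y)=\E\big[p_s(x,y)-p_s(x'',y)\big]+\E\big[p_s(y,x'')-p_s(y'',x'')\big].
\]
These are two increments with $r=\sqrt d\,2^{-\nu}\sqrt s$. So $|\mathcal R_s(x,y)|\le C2^{-\alpha\nu}w^s(x-y)$. Two requests, each of weight at most $2^{\beta\nu/2}$, give an estimator of $\mathcal R_s$ of type $(CM2^{-\beta\nu},\sqrt s)$.

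\emph{Case $\kappa\ge1/(2A)$.} Write
\[
\theta_i=[\bar p_s(x,y)-\bar p_s(x',y)]+[\mathcal R_s(x,y)-\mathcal R_s(x',y)].
\]
Take $\nu$ so large that $\pi_0:=M(2A)^\alpha2^{-\beta\nu}\le2^{-\beta\nu/2}/16$. Then the first bracket is at most $C\kappa^\alpha\Sigma$. By Lemmas \ref{avg} and \ref{shrink}(ii), it has an estimator with a bound of this form and cost $\K(t)$. Estimate the second bracket only with probability $\pi_0$, and divide the result by $\pi_0$. Its bound becomes $C(2A)^{-\alpha}\Sigma\le C\kappa^\alpha\Sigma$.

We obtain an estimator of $\theta_i$ with bound $C_5\kappa^\alpha\Sigma$, where $C_5$ does not depend on $M,A,\nu$. The expected weight of its requests is at most $4\pi_02^{\beta\nu/2}\le\frac14$. We fix $M\ge\max(1,C_5)$ so large that also $|\theta_i|\le M_i$ for all $i$.

\emph{Case $\kappa<1/(2A)$.} Put $\sigma=(Ar)^2<s/4$. By the Chapman--Kolmogorov equation and conservation of mass,
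\[
\theta_i=\int\big[p_\sigma(x,z)-p_\sigma(x',z)\big]\big[p_{s-\sigma}(z,y)-p_{s-\sigma}(x,y)\big]\rho(z)\,dz .
\]
Estimate the first factor as in the previous case, with bound $CA^{-\alpha}w^\sigma(z-x)$. For the second factor send one request, with $r'=Ar+|z-x|$ and $\kappa'=\min(1,r'/\sqrt{s-\sigma})\ge A\kappa$. Its bound is at most $CM\kappa'^\beta[w^s(z-y)+w^s(x-y)]$, and its weight is at most $A^{-\beta/2}\omega(i)$.

Let $\tilde w$ be the probability density proportional to $w^\sigma(b)(1+|b|/\sqrt\sigma)^\beta$. It exists because $\beta<\frac12$, and it is sampled in the same way as $w^\sigma$. We claim that
\begin{equation}\label{env}
w^\sigma(z-x)\,\kappa'^\beta\,\big[w^s(z-y)+w^s(x-y)\big]\le C(A\kappa)^\beta\,w^s(x-y)\,\big[\tilde w(z-x)+w^s(z-y)\big].
\end{equation}
If $|x-y|\le\sqrt s$ or $|z-y|\ge|x-y|/2$, then $w^s(z-y)\le Cw^s(x-y)$, and we use $\kappa'\le CA\kappa(1+|z-x|/\sqrt\sigma)$. Otherwise $|z-x|>|x-y|/2>\sqrt s/2$ and $w^s(x-y)\le w^s(z-y)$. We then use $\kappa'\le1$ and $w^\sigma(z-x)\le C(A\kappa)^{1/2}w^s(x-y)$. This proves \eqref{env}.

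Draw $z$ from the normalized bracket on the right of \eqref{env}. This gives an estimator of $\theta_i$ with bound $CA^{\beta-\alpha}M_i$. Fix $A$ so large that $CA^{\beta-\alpha}\le1$ and $A^{-\beta/2}\le\frac14$. The expected weight of all requests is then at most $\frac14+\frac14\omega(i)\le\frac12\omega(i)$.

Lemma \ref{rec} now applies with $K=\K(t)$. The two increments needed for $\mathcal R_s$ have bounded weight, so $\mathcal R_s$ has an estimator of type $(C,\sqrt s)$ and cost $\K(t)$. Adding the estimator of $\bar p_s$ from Lemma \ref{avg} completes the proof, since $\nu$ is now a constant.
\end{proof}

\section{Media without pointwise regularity}\label{last}

Theorem \ref{rough} is obtained by running the exact algorithm on a very fine voxel image of the medium. We first record a stability estimate.

\begin{lmm}\label{stab}
Let $(a,\rho)$ and $(a',\rho')$ be two media with $\eta:=\int_{\R^d}(|a-a'|+|\rho-\rho'|)\le1$. Then their densities satisfy $\sup_{x,y}|p_1(x,y)-p'_1(x,y)|\le C\eta^c$.
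\end{lmm}
\begin{proof}
For $\lambda\in\mathcal C$, use \eqref{LS} without the component $*$ and with $Df=(|\lambda|^{1/2}f,\nabla f)$. The projection $\Gamma$ is then a dilate of the previous one. By Mikhlin's theorem it is bounded on $L^4$, uniformly in $\lambda$. With $B=I-c_\lambda\operatorname{diag}(\rho\lambda/|\lambda|,a)$, we have $\|B\|\le q<1$ uniformly in $\lambda$, and $|\lambda|c_\lambda^{-1}G_\lambda$ is the $(0,0)$ entry of $\sum_n\Gamma(B\Gamma)^n$. The same holds for the second medium, with a field $B'$.

Telescoping, H\"older's inequality and $\|B-B'\|_4\le C\eta^{1/4}$ give
\[
\|(B\Gamma)^nf-(B'\Gamma)^nf\|_2\le\min\big(C^n\eta^{1/4}\|f\|_4,\ 2q^n\|f\|_2\big).
\]
Summing over $n$ and using \eqref{contour}, we get $\|(p_1-p_1')f\|_2\le C\eta^c(\|f\|_2+\|f\|_4)$. Test this against normalized indicators of cubes of side $r\le1$, and use \eqref{nash} in both variables. This gives $\sup|p_1-p_1'|\le C\eta^cr^{-2d}+Cr^\alpha$. Take for $r$ a small power of $\eta$.
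\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Let $N\ge\sqrt d$ be an integer, and draw $\mathcal U$ uniformly in $[0,1)^d$. Define
\[
(a',\rho')(y):=(a,\rho)\big((\lfloor Ny\rfloor+\mathcal U)/N\big).
\]
After dilation by $N$, this medium is constant on unit cubes. Theorem \ref{main} with $t=N^2$ therefore samples its diffusion $X'_1$ exactly, at cost $\K(N^2)$. The hypothesis gives $\E\int_Q(|a-a'|+|\rho-\rho'|)\le CHN^{-\gamma}$ for every unit cube $Q$.

Let $R\ge1$. By \eqref{gauss} and the strong Markov property, in any medium the process leaves the ball of centre $x$ and radius $R$ before time $1$ with probability at most $Ce^{-cR^2}$. For the comparison of the two laws we may thus replace both media by $(I,1)$ outside this ball, at the price of an error of that size. Then $\E\eta\le CR^dHN^{-\gamma}$. By Lemma \ref{stab} and Jensen's inequality, the laws of $X_1$ and $X_1'$ differ in total variation by at most
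\[
CR^d\big(R^dHN^{-\gamma}\big)^c+Ce^{-cR^2}.
\]
This is at most $\varepsilon$ for $R=C\sqrt{\log(2/\varepsilon)}$ and $N=\lceil(2H/\varepsilon)^C\rceil$. The cost is then at most $\K(H/\varepsilon)$.
\end{proof}

\begin{rmrk}\upshape
These are complexity results. The constants are very large, and the algorithm has not been implemented. We do not claim that $\K(t)$ is the optimal order. In Theorem \ref{main} the jumps of $a$ and $\rho$ must lie on the grid; for general interfaces Theorem \ref{rough} gives high accuracy but not exactness.
\end{rmrk}

\end{document}
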